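# The sharp frequency threshold for oscillations near a non-constant solution of a scalar conservation law

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study perturbations of amplitude $\varepsilon$ of a smooth solution of a scalar conservation law in $\mathbb R^d$. Cheverry, Harb and Junca showed, under a constant-rank assumption, that one-phase WKB expansions of frequency $\varepsilon^{-p}$ exist exactly when a certain Lie algebra has rank less than $d$. This generically forces $p\le2$. We determine the threshold among all bounded perturbations and find that Lie brackets play no role in it. In particular, for $d\ge2$, smooth solutions of frequency $\varepsilon^{-d}$ exist near every ground state. For fixed phases, we prove the Lie criterion without a rank assumption, and we find the asymptotics of the entropy solution for arbitrary multiphase data. Finally, for fluxes of finite type, we characterize the cancellation of arbitrary bounded perturbations.

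## 1. Setting and previous results

Consider
$$\partial_tu+\operatorname{div}F(u)=0,\qquad F\in C^\infty(\mathbb R;\mathbb R^d),\quad a=F'.$$
Let $b:\mathbb R^d\to\mathbb R$ be smooth and bounded with all its derivatives. Set
$$L_j=a^{(j)}(b)\cdot\nabla,\qquad X_ty=y+t\,a(b(y)),\qquad J(t,y)=\det DX_t=1+tL_1b(y).$$
Fix any $T>0$ with $\inf_{[0,T]\times\mathbb R^d}J>0$. Then $X_t$ has a smooth inverse $Y_t$, and the *ground state* $\underline u(t)=b\circ Y_t$ is a smooth solution on $[0,T]$.

A *perturbation* is a family $(v_0^\varepsilon)$ that is bounded in $L^\infty$ and supported in a fixed compact set. We write $u^\varepsilon=\underline u+\varepsilon v^\varepsilon$ for the entropy solution with datum $u_0^\varepsilon=b+\varepsilon v_0^\varepsilon$. A *WKB perturbation* has the form
$$v_0^\varepsilon(y)=U_0(y,\Theta^\varepsilon(y)),\qquad \Theta^\varepsilon=\sum_{\alpha>0}\varepsilon^{-\alpha}\Phi_\alpha .$$
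Here $U_0\in C_c(\mathbb R^d\times\mathbb T^m)$ with $\mathbb T=\mathbb R/\mathbb Z$, and $\Phi_\alpha\in C^\infty(\mathbb R^d;\mathbb R^m)$ is zero for all but finitely many real $\alpha$.

For an integer $p\ge2$, let $\mathcal D_p(y)$ be the span of $L_1,\dots,L_{p-1}$ at $y$. Let $\mathcal A_p(y)\supset\mathcal D_p(y)$ be the span at $y$ of these fields and all their iterated brackets.

**Constant ground state.** For linear phases, Chen, Junca and Rascle [2] justified geometric optics for entropy solutions with several phases and frequencies. Junca [3] showed that smooth plane waves of frequency $\varepsilon^{-p}$ propagate exactly when $\dim\mathcal D_p<d$.

**Non-constant ground state.** The best results I know are those of Cheverry, Harb and Junca [1]. They concern one phase, $\Theta^\varepsilon=\phi/\varepsilon^p$.

* If $\dim\mathcal A_p$ is locally constant, non-trivial complete WKB expansions exist, locally and for a short time, if and only if $\dim\mathcal A_p<d$ [1, Theorem 2.9].
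* If $\inf|L_1\phi|>0$, the oscillations are cancelled [1, Theorem 2.10].

That paper does not treat variable rank, transition zones, several phases, or cancellation caused by $L_j\phi\neq0$ with $j\ge2$. It concludes that a non-constant ground state lowers the highest frequency that can propagate.

## 2. New results

Fix an open ball $B$. We measure oscillation at wavelength $\delta$ by
$$\operatorname{Osc}^\varepsilon(t,\delta)=\sup_{|h|\le\delta}\|v^\varepsilon(t,\cdot+h)-v^\varepsilon(t,\cdot)\|_{L^1(X_tB)}.$$
Let $p\ge2$ be an integer. We call a perturbation

* *$p$-persistent* if $\liminf_{\varepsilon\to0}\operatorname{Osc}^\varepsilon(t,\varepsilon^p)>0$ for every $t\in(0,T]$;
* *$p$-damped* if $\operatorname{Osc}^\varepsilon(t,\delta_\varepsilon)\to0$ for every $t\in(0,T]$ and every $\delta_\varepsilon=o(\varepsilon^{p-1})$.

**Theorem 1 (the threshold among all perturbations).**

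(a) *Suppose that $\{y\in B:\dim\mathcal D_p(y)<d\}$ has positive measure, which is automatic if $p\le d$. Then there is a $p$-persistent perturbation for which $u^\varepsilon$ is smooth on all of $[0,T]\times\mathbb R^d$ when $\varepsilon$ is small. For every $N\ge1$ it satisfies*
$$u^\varepsilon(t,X_ty)=b(y)+\sum_{k=1}^N\varepsilon^k\sum_nU^k\Big(t,y,\frac{b(y)-c_n}{\varepsilon},\frac{\xi_n\cdot y}{\varepsilon^p},\xi_n\Big)+\varepsilon^{N+1}r^\varepsilon, \tag{1}$$
*with $|r^\varepsilon|+\varepsilon^p|\nabla_{t,y}r^\varepsilon|\le C_N$. The profiles $U^k$ are smooth and independent of $\varepsilon$. The numbers $c_n$ and unit vectors $\xi_n$ depend on $\varepsilon$, and terms with different $n$ have disjoint supports.*

(b) *If that set is null, every perturbation is $p$-damped.*

**Theorem 2 (the threshold for fixed phases, without constant rank).**

(a) *If $\{y\in B:\dim\mathcal A_p(y)<d\}$ has positive measure, some smooth one-phase perturbation $U_0(y,\phi(y)/\varepsilon^p)$ is $p$-persistent.*

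(b) *If that set is null, every WKB perturbation is $p$-damped.*

**Example.** Let $a(u)=(u,u^2/2,\dots,u^d/d!)$ with $d\ge3$, and suppose $L_1b\ne0$ on $B$. The identity $[L_1,L_j]=(L_1b)L_{j+1}-(L_jb)L_2$ gives $\mathcal A_3=\mathbb R^d$, while $\dim\mathcal D_p=\min(p-1,d)$. So the highest frequency carried by fixed phases is $\varepsilon^{-2}$, but the highest frequency that propagates is exactly $\varepsilon^{-d}$. The loss of frequency found in [1] is therefore due to the ansatz.

Next we describe the solution for every WKB perturbation. Define the lattice
$$\Lambda(y)=\{k\in\mathbb Z^m:\ k\cdot L_j\Phi_\alpha(y)=0\text{ whenever }1\le j<\alpha\}.$$
Let $\Pi_\Lambda$ be the projection onto the Fourier modes in $\Lambda$. For the lattices used here it is the average over a subtorus, so it preserves continuity. For each $y$, let $W(t,y,\cdot)$ be the entropy solution on $\mathbb T^m$ of
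$$\partial_tW+\operatorname{div}_\theta\sum_{j\ge1}\frac{L_j\Phi_j(y)}{J(t,y)^{\max(j,2)}}\,\frac{W^{j+1}}{(j+1)!}=0,\qquad W(0,y,\cdot)=\Pi_{\Lambda(y)}U_0(y,\cdot). \tag{2}$$
Since $W$ may have shocks, put $W_\eta=W*_\theta\varrho_\eta$, where $\varrho_\eta\ge0$ is a smooth mollifier supported in $\{|\theta|<\eta\}$.

**Theorem 3 (asymptotics for all WKB data).** *For every WKB perturbation and every $t_0\in(0,T]$,*
$$\lim_{\eta\to0}\limsup_{\varepsilon\to0}\sup_{t_0\le t\le T}\int\big|J(t,y)\,v^\varepsilon(t,X_ty)-W_\eta(t,y,\Theta^\varepsilon(y))\big|\,dy=0. \tag{3}$$
*For fixed $t\in(0,T]$, the expansion*
$$u^\varepsilon(t,X_ty)=b(y)+\varepsilon J^{-1}W(t,y,\Theta^\varepsilon(y))+o(\varepsilon)\quad\text{in }L^1 \tag{4}$$
*holds in each of the following cases:*

1. *$W(t,y,\cdot)$ is continuous for a.e. $y$;*
2. *$m=1$, $\Theta^\varepsilon=\phi/\varepsilon^p$ with real $p>0$, and $U_0\in C^1$. Here $W$ is taken right-continuous in $\theta$.*

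For one phase this is a pointwise trichotomy. Let $q(y)=\min\{j:L_j\phi(y)\ne0\}\le\infty$. Where $q<p$, the profile $W$ is the mean of $U_0$. Where $q=p$, it evolves nonlinearly. Where $q>p$, it equals $U_0$. Nothing is assumed about these three sets.

Finally, say that $y$ has *finite type* if the vectors $a^{(j)}(b(y))$, $j\ge1$, span $\mathbb R^d$. This is the nonlinearity condition of [3]. Let $j_1<\dots<j_d$ be the indices at which their span grows, and set
$$A_\varepsilon(y)z=\sum_{i=1}^dz_i\,\varepsilon^{j_i}a^{(j_i)}(b(y)).$$

**Theorem 4 (cancellation for arbitrary data).** *Suppose that a.e. point has finite type. For any two perturbations $v_0^\varepsilon,\tilde v_0^\varepsilon$, the following are equivalent.*

(i) *$\|v^\varepsilon(t)-\tilde v^\varepsilon(t)\|_{L^1}\to0$ for every $t\in(0,T]$.*

(ii) *For every $\psi\in C_c^\infty(\mathbb R^d)$, the function $y\mapsto\int(v_0^\varepsilon-\tilde v_0^\varepsilon)(y+A_\varepsilon(y)z)\,\psi(z)\,dz$ tends to $0$ in $L^1_{\rm loc}$.*

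Taking $\tilde v_0^\varepsilon=0$ characterizes the perturbations that the equation erases. Theorems 3 and 4 give no convergence rate.

**Sources of the methods.** Combining scaling, compactness and $L^1$ stability goes back to [2], and [1] uses an initial layer followed by contraction. Treating phases as extra variables follows [10]. The anisotropic scaling is that of the multidimensional Burgers equation [13]. The passage from weak to strong convergence in Theorem 4 is modelled on Panov's weak completeness theorem [11]. The patching in Lemma 8 is in the spirit of Alberti's Lusin theorem [12].

## 3. Tools

We use Kruzhkov's theory [4] freely: comparison, finite propagation speed, local and global $L^1$ contraction, continuity in time, continuous dependence on the flux, and the inequality
$$\partial_t|u-\tilde u|+\operatorname{div}\big[\operatorname{sgn}(u-\tilde u)(F(u)-F(\tilde u))\big]\le0 \tag{5}$$
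for two entropy solutions.

We also use four published theorems. In (C) and (T), $f$ is a polynomial flux such that $\xi\cdot f$ is not affine for any $\xi\ne0$. We write $B_r$ for the ball of radius $r$ about the origin.

**(U)** [5, 6] Let $g(t,w)$ be smooth and $G$ bounded. Let $\nu$ be a Young measure of bounded support on $(0,T')\times\mathbb T^m$. Suppose that
$$\iint\big\langle\nu,\ |w-\kappa|\,\partial_t\psi+\operatorname{sgn}(w-\kappa)(g(t,w)-g(t,\kappa))\cdot\nabla\psi\big\rangle+\int|G-\kappa|\,\psi(0)\ge0$$
for all $\kappa\in\mathbb R$ and $0\le\psi\in C_c^\infty([0,T')\times\mathbb T^m)$. Then $\nu$ is the Dirac mass at the entropy solution with flux $g$ and datum $G$.

**(D)** [7] Suppose that $k\cdot g(w)$ is affine on no interval, for every $k\in\mathbb Z^n\setminus\{0\}$. Then every bounded entropy solution on $\mathbb T^n$ with flux $g$ converges to its mean in $L^1$ as $t\to\infty$.

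**(C)** [8] A bounded sequence $w_n$ on an open set is precompact in $L^1_{\rm loc}$ if, for every $\kappa$, the distributions $\partial_t|w_n-\kappa|+\operatorname{div}[\operatorname{sgn}(w_n-\kappa)(f(w_n)-f(\kappa))]$ are precompact in $H^{-1}_{\rm loc}$.

This applies to uniformly bounded entropy solutions with fluxes $f_n\to f$ locally uniformly. Indeed, with $f_n$ in place of $f$, these distributions are nonpositive and bounded in $W^{-1,\infty}$, hence precompact by Murat's lemma. Replacing $f_n$ by $f$ changes them by $o(1)$ in $H^{-1}_{\rm loc}$.

**(T)** [9] A bounded function satisfying the entropy inequalities for $f$ in $(0,T)\times B_r$ has a strong $L^1_{\rm loc}(B_r)$ trace at $t=0$.

Two elementary facts will be needed.

**(F)** A smooth function is *flat*, meaning that it vanishes to infinite order, at a.e. point of its zero set. This follows by iterating the fact that a gradient vanishes a.e. on a level set.

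**(E)** If $G\in L^1(\mathbb R^d;C(\mathbb T))$ vanishes where $\nabla\phi=0$, then $\int G(y,\phi(y)/\delta)\,dy\to\iint G$ as $\delta\to0$. By density it suffices to take $G=h(y)e^{2\pi ik\theta}$ with $h\in C_c^\infty(\{\nabla\phi\ne0\})$, and to integrate by parts.

For small $|s|$, the solution $\underline u^s$ with datum $b+s$ is smooth on $[0,T]$. Differentiating $\underline u^s=b(x-ta(\underline u^s))+s$ in $s$ gives, uniformly,
$$\underline u^s(t,X_ty)=b(y)+s/J(t,y)+O(s^2). \tag{6}$$
By comparison with $\underline u^{\pm C\varepsilon}$, the function $v^\varepsilon$ is uniformly bounded on $[0,T]\times\mathbb R^d$ for every perturbation. It is also supported in a fixed compact set.

## 4. Wave packets: proof of Theorem 1(a)

The idea is to use a different plane wave on each slab $|b-c_n|\lesssim\varepsilon$. The direction $\xi_n$ has to be compatible only at the single value $c_n$, so no integrability condition arises.

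**The data.** Choose a compact set $S\subset B$ of positive measure on which $\dim\mathcal D_p<d$. Let $I_n=[n\varepsilon,(n+1)\varepsilon)$. For some residue class modulo $6$, the set
$$S_\varepsilon=S\cap b^{-1}\Big(\bigcup_{n\text{ in the class}}I_n\Big)$$
has measure at least $|S|/6$. For each $n$ in this class such that $I_n$ meets $b(S)$, choose $c_n\in I_n\cap b(S)$ and a unit vector $\xi_n$ with
$$\xi_n\cdot a^{(j)}(c_n)=0\qquad(1\le j<p). \tag{7}$$
The $c_n$ are more than $5\varepsilon$ apart.

Take $\chi\in C_c^\infty(B)$ equal to $1$ near $S$, and $\lambda\in C_c^\infty((-2,2))$ equal to $1$ on $[-\frac32,\frac32]$. For a small constant $\beta>0$, put
$$P(y,s,\theta)=\beta\chi(y)\lambda(s)\sin2\pi\theta,\qquad v_0^\varepsilon(y)=\sum_nP(y,s_n,\theta_n),$$
where $s_n=(b(y)-c_n)/\varepsilon$ and $\theta_n=\xi_n\cdot y/\varepsilon^p$.

**The exact solution.** We solve the characteristic relation $u=u_0^\varepsilon(x-ta(u))$. Write $x=X_ty$ and $u=b(y)+\varepsilon v$, and set
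$$y^*=y-t\big(a(b(y)+\varepsilon v)-a(b(y))\big),\qquad \Sigma=\frac{b(y^*)-b(y)}\varepsilon .$$
The relation becomes
$$v-\Sigma-v_0^\varepsilon(y^*)=0. \tag{8}$$
The function $\Sigma$ is smooth up to $\varepsilon=0$, where it equals $(1-J)v$. Define also
$$\Xi=-t\int_s^{s+v}w^{p-1}\int_0^1\frac{(1-r)^{p-2}}{(p-2)!}\,\xi\cdot a^{(p)}\big(b(y)-\varepsilon s+r\varepsilon w\big)\,dr\,dw .$$
By (7) and Taylor's formula for $\xi_n\cdot a'$ at $c_n$,
$$\xi_n\cdot(y^*-y)/\varepsilon^p=\Xi\qquad\text{when }(s,\xi)=(s_n,\xi_n).$$

Now treat $\varepsilon\in[0,\varepsilon_0]$, $t\in[0,T]$, $y$, $s\in[-3,3]$, $\theta$ and $\xi\in S^{d-1}$ as independent parameters. For $|v|\le1$, let
$$H(v)=v-\Sigma-P(y^*,s+\Sigma,\theta+\Xi).$$
This function is smooth in all variables, with bounded derivatives, and $H(0)=-P(y,s,\theta)$. Moreover $\partial_vH=J+O(\varepsilon)+O(\beta)$. For small $\varepsilon_0$ and $\beta$, it therefore has a unique zero $V(\varepsilon,t,y,s,\theta,\xi)$. This zero is smooth in the parameters and satisfies
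$$V=\mu\,P(y,s,\theta),\qquad C^{-1}\le\mu\le C, \tag{9}$$
with $C$ independent of $\beta$. In particular $V$ extends smoothly by zero to $|s|\ge2$. Decreasing $\beta$, we have $|\Sigma|<1$ at $v=V$.

Set $v(t,y)=\sum_nV(\varepsilon,t,y,s_n,\theta_n,\xi_n)$. We check that it solves (8).

* If all $|s_n|\ge2$, then $v=0$ and $v_0^\varepsilon$ vanishes near $y^*=y$.
* Otherwise $|s_n|<2$ for exactly one $n$, and $|s_{n'}+\Sigma|>2$ for $n'\ne n$. Near $v=V$, the left side of (8) then coincides with $H(v)$.

In both cases (8) holds and the $v$-derivative of its left side is positive. That derivative equals $1+t\,a'(u)\cdot\nabla u_0^\varepsilon(y^*)$. Differentiating the characteristic relation gives
$$\big(1+t\,a'(u)\cdot\nabla u_0^\varepsilon(y^*)\big)\big(\partial_tu+a(u)\cdot\nabla u\big)=0 .$$
So $u$ is a smooth solution with datum $u_0^\varepsilon$, and $u=u^\varepsilon$.

Taylor expansion of $V$ in its first argument yields (1). The remainder is a sum of disjointly supported smooth functions of $(\varepsilon,t,y,s_n,\theta_n,\xi_n)$, which gives its bounds.

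**Persistence.** By (9), $v^\varepsilon(t,X_ty)=\mu\,v_0^\varepsilon(y)$ with $C^{-1}\le\mu\le C$. Let $y\in S_\varepsilon$. Since $p\ge2$, for small $\varepsilon$ there is an $n$ such that $v_0^\varepsilon(y')=\beta\sin(2\pi\xi_n\cdot y'/\varepsilon^p)$ whenever $|y'-y|\le\varepsilon^p$.

Let the integer $\rho$ bound the Lipschitz constants of the $X_t$. In the ball of radius $\rho\varepsilon^p$ about $x=X_ty$, each of the sets $\{v^\varepsilon(t)\ge c\}$ and $\{v^\varepsilon(t)\le-c\}$ occupies a fixed positive proportion, for some fixed $c>0$. Hence the mean of $|v^\varepsilon(t,x+h)-v^\varepsilon(t,x)|$ over $|h|\le\rho\varepsilon^p$ is bounded below.

Integrating over $x\in X_tS_\varepsilon$, we find $h$ with $|h|\le\rho\varepsilon^p$ and $\|v^\varepsilon(t,\cdot+h)-v^\varepsilon(t)\|_{L^1(\mathbb R^d)}\ge c'$. By the triangle inequality, the shift $h/\rho$ gives at least $c'/\rho$. Since $v^\varepsilon(t)$ is supported in a fixed compact subset of $X_tB$, it follows that $\operatorname{Osc}^\varepsilon(t,\varepsilon^p)\ge c'/\rho$ for small $\varepsilon$. ∎

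## 5. Anisotropic blow-up: proofs of Theorems 1(b) and 4

Let $y$ have finite type. Put $c=b(y)$, $A_\varepsilon=A_\varepsilon(y)$, and
$$w^\varepsilon(t,z)=\frac{u^\varepsilon(t,X_ty+A_\varepsilon z)-c}{\varepsilon}.$$
The change of variables is affine. Hence $w^\varepsilon$ is an entropy solution for the flux $f_\varepsilon$ given by $f_\varepsilon(0)=0$ and
$$f_\varepsilon'(s)=A_\varepsilon^{-1}\big(a(c+\varepsilon s)-a(c)\big).$$
In the basis $(a^{(j_i)}(c))_i$, the $i$-th coordinate of $a^{(j)}(c)$ is $0$ for $1\le j<j_i$ and $1$ for $j=j_i$. Therefore, locally uniformly,
$$f_\varepsilon'(s)\to f'(s)=\big(s^{j_1}/j_1!,\dots,s^{j_d}/j_d!\big).$$
This flux satisfies the hypothesis of (C) and (T).

We have $|w^\varepsilon|\le\|v^\varepsilon\|_\infty+\|\nabla\underline u\|_\infty|A_\varepsilon z|/\varepsilon$, and $\limsup\|A_\varepsilon\|/\varepsilon\le\|a'(b)\|_\infty$. So $w^\varepsilon$ is locally uniformly bounded. There is also a constant $M$, independent of $y$, such that $|w^\varepsilon|\le M$ on $[0,T]\times B_4$ for $\varepsilon<\varepsilon(y)$. Since $|f'(s)|\le e^{|s|}-1$, the propagation speed there is at most $e^M$ for small $\varepsilon$. Put $\tau_0=\min(T,e^{-M})$.

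By (C), along any sequence $\varepsilon\to0$, the functions $w^\varepsilon$ are precompact in $L^1((0,T)\times B_4)$.

The next lemma converts information on these boxes into $L^1$ information.

**Lemma 5.** *Let $E$ be a bounded measurable set of finite-type points, let $\psi\in L^1(\mathbb R^d)$, and let $g^\varepsilon$ be uniformly bounded Borel functions. For each $t\in[0,T]$,*
$$\int_E\int\big[g^\varepsilon(X_ty+A_\varepsilon(y)z)-g^\varepsilon(X_ty)\big]\psi(z)\,dz\,dy\to0 .$$

*Proof.* By dominated convergence we may fix $z$. We may also assume that $(j_1,\dots,j_d)$, which takes countably many values, is constant on $E$. Then $y\mapsto Y_t(X_ty+A_\varepsilon(y)z)$ is the restriction of a smooth map of $\mathbb R^d$ that tends to the identity uniformly in $C^1$. The push-forward of $1_E\,dy$ under this map has a density converging to $1_E$ in $L^1$. ∎

**Proof of Theorem 1(b).** Fix $t\in(0,T]$ and any vectors $h_\varepsilon=o(\varepsilon^{p-1})$. Almost every $y\in B$ has finite type with $j_d\le p-1$. For such $y$ we have $e_\varepsilon:=A_\varepsilon^{-1}h_\varepsilon\to0$. With $\tau=\min(t,\tau_0)$, local contraction and precompactness give
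$$\int_{B_1}|w^\varepsilon(t,z+e_\varepsilon)-w^\varepsilon(t,z)|\,dz\le\frac1\tau\int_{t-\tau}^t\int_{B_2}|w^\varepsilon(s,z+e_\varepsilon)-w^\varepsilon(s,z)|\,dz\,ds\to0 .$$
Let $g^\varepsilon=|v^\varepsilon(t,\cdot+h_\varepsilon)-v^\varepsilon(t)|$. The integrand on the left is $g^\varepsilon(X_ty+A_\varepsilon z)+O(|h_\varepsilon|/\varepsilon)$, and $|h_\varepsilon|/\varepsilon\to0$. Integrate over $y\in B$. Dominated convergence and Lemma 5 give $\|g^\varepsilon\|_{L^1(X_tB)}\to0$. ∎

**Proof of Theorem 4.** We work along an arbitrary sequence $\varepsilon\to0$. Note that $(w^\varepsilon-\tilde w^\varepsilon)(t,z)=(v^\varepsilon-\tilde v^\varepsilon)(t,X_ty+A_\varepsilon z)$.

*(i) ⇒ (ii).* The functions $I^\varepsilon(t,y)=\int(w^\varepsilon-\tilde w^\varepsilon)(t,z)\psi(z)\,dz$ are uniformly bounded. The weak form of the equations gives, for a.e. $y$,
$$\limsup_\varepsilon|I^\varepsilon(t,y)-I^\varepsilon(0,y)|\le C(y,\psi)\,t .$$
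By (i) and Lemma 5, $I^\varepsilon(t,\cdot)\to0$ in $L^1_{\rm loc}$ for $t>0$. For bounded $E$, the reverse Fatou lemma yields
$$\limsup_\varepsilon\int_E|I^\varepsilon(0,y)|\,dy\le\int_E\limsup_\varepsilon|I^\varepsilon(t,y)-I^\varepsilon(0,y)|\,dy .$$
The right side tends to $0$ with $t$, by dominated convergence.

*(ii) ⇒ (i).* Use a countable dense set of test functions and pass to a subsequence. Then, for a.e. $y$, $w^\varepsilon(0)-\tilde w^\varepsilon(0)\to0$ weakly-$*$. Fix such a $y$.

Consider any further subsequence along which $w^\varepsilon\to w$ and $\tilde w^\varepsilon\to\tilde w$ in $L^1((0,T)\times B_4)$, and the initial data converge weakly-$*$ on $B_4$. Both limits satisfy the entropy inequalities for $f$ in $t>0$. They are also weak solutions with the same initial datum. By (T) they have strong initial traces, and the weak formulation identifies both traces with that datum. Local contraction gives $w=\tilde w$ on $(0,\tau_0)\times B_2$.

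By precompactness, it follows without the further extraction that, for $0<t\le\tau_0$,
$$\int_{B_1}|w^\varepsilon-\tilde w^\varepsilon|(t,z)\,dz\le\frac1t\int_0^t\int_{B_2}|w^\varepsilon-\tilde w^\varepsilon|\to0 .$$
Since $\tau_0$ does not depend on $y$, dominated convergence and Lemma 5 give (i) for $t\le\tau_0$. Global $L^1$ contraction gives it for later times. The original sequence was arbitrary, so the whole family converges. ∎

## 6. Proof of Theorem 3

### Step 1. Lifting

For $P\in C_c(\mathbb R^d\times\mathbb T^m)$ and $\sigma\in\mathbb T^m$, let $\underline u+\varepsilon v^\varepsilon_\sigma$ be the entropy solution with datum $b+\varepsilon P(y,\sigma+\Theta^\varepsilon(y))$. Set
$$w_\sigma^\varepsilon(t,y)=J\,v_\sigma^\varepsilon(t,X_ty),\qquad W^\varepsilon[P]\big(t,y,\sigma+\Theta^\varepsilon(y)\big)=w_\sigma^\varepsilon(t,y).$$
The map $(y,\sigma)\mapsto(y,\sigma+\Theta^\varepsilon(y))$ preserves measure. So $W^\varepsilon[P]$ is a well-defined, uniformly bounded element of $C([0,T];L^1(\mathbb R^d\times\mathbb T^m))$, and it equals $P$ at $t=0$.

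In the coordinates $x=X_ty$, inequality (5) reads
$$\partial_t\big(J|u-\tilde u|\big)+\operatorname{div}_y\Big[J\,(DX_t)^{-1}\operatorname{sgn}(u-\tilde u)\int_{\tilde u}^u\big(a(s)-a(b(y))\big)ds\Big]\le0. \tag{10}$$
If $u$ and $\tilde u$ are within $O(\varepsilon)$ of $\underline u$, the bracket is $O(\varepsilon^2)$.

Call $y_0$ *good* if each of the countably many functions $k\cdot L_j\Phi_\alpha$ that vanishes at $y_0$ is flat there. By (F), almost every point is good. Fix a good point $y_0$ and a function $0\le\zeta\in C_c^\infty$ of integral $1$. Put
$$\zeta_\varepsilon(y)=\varepsilon^{-d/2}\zeta\Big(\frac{y-y_0}{\sqrt\varepsilon}\Big),\qquad\|h\|_\varepsilon=\iint|h|\,\zeta_\varepsilon\,dy\,d\theta .$$
Test (10) with $\zeta_\varepsilon/\varepsilon$ and integrate in $\sigma$. Since $\|\nabla\zeta_\varepsilon\|_{L^1}=O(\varepsilon^{-1/2})$, we obtain, for $s\le t$,
$$\|(W^\varepsilon[P]-W^\varepsilon[\tilde P])(t)\|_\varepsilon\le\|(W^\varepsilon[P]-W^\varepsilon[\tilde P])(s)\|_\varepsilon+C\sqrt\varepsilon. \tag{11}$$

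### Step 2. One time scale

For $\gamma\ge0$, let
$$\Lambda_\gamma=\{k\in\mathbb Z^m:\ k\cdot L_j\Phi_\alpha(y_0)=0\text{ whenever }j\ge1\text{ and }\alpha-j>\gamma\}.$$
Thus $\Lambda_0=\Lambda(y_0)$. Let $g_0(\tau,w)$ be the flux in (2) at $y_0$, and for $\gamma>0$ let
$$g_\gamma(w)=\sum_{j\ge1}L_j\Phi_{j+\gamma}(y_0)\frac{w^{j+1}}{(j+1)!}.$$
Fix $\chi\in C_c(\mathbb R^d)$ equal to $1$ near $y_0$.

**Lemma 6.** *Let $G\in C(\mathbb T^m)$ have Fourier spectrum in $\Lambda_\gamma$. Let $Z$ be the entropy solution on $\mathbb T^m$ with flux $g_\gamma$ and datum $G$. Then*
$$\sup_{0\le\tau\le T'}\|W^\varepsilon[\chi G](\varepsilon^\gamma\tau)-Z(\tau)\|_\varepsilon\to0 .$$
*Here $T'=T$ if $\gamma=0$, and $T'$ is any finite time if $\gamma>0$.*

*Proof.* Write $t=\varepsilon^\gamma\tau$ and $Z^\varepsilon(\tau)=W^\varepsilon[\chi G](t)$.

*Entropy inequality.* Apply (10) to $u=\underline u+\varepsilon v_\sigma^\varepsilon$ and $\tilde u=\underline u^{\varepsilon\kappa}$. By (6), $\tilde u(t,X_ty)=b+\varepsilon\kappa^\varepsilon/J$, where $\kappa^\varepsilon(t,y)=\kappa+O(\varepsilon)$. For smooth $\psi(\tau,\theta)\ge0$, use the test function $\varepsilon^{-1}\zeta_\varepsilon(y)\psi(\tau,\sigma+\Theta^\varepsilon(y))$ and integrate in $\sigma$. For $\tau_1\le\tau_2$ this gives
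$$\Big[\iint|Z^\varepsilon-\kappa^\varepsilon|\psi\zeta_\varepsilon\Big]_{\tau_1}^{\tau_2}\le\int_{\tau_1}^{\tau_2}\!\!\iint\Big(|Z^\varepsilon-\kappa^\varepsilon|\partial_\tau\psi+\operatorname{sgn}(Z^\varepsilon-\kappa^\varepsilon)\int_{\kappa^\varepsilon}^{Z^\varepsilon}\!c^\varepsilon\,dw\cdot\nabla_\theta\psi\Big)\zeta_\varepsilon+O(\sqrt\varepsilon), \tag{12}$$
where
$$c^\varepsilon(\tau,y,w)=\varepsilon^\gamma D\Theta^\varepsilon\,(DX_t)^{-1}\big(a(b+\varepsilon w/J)-a(b)\big).$$
We have $(DX_t)^{-1}=I-\frac tJ\,a'(b)\otimes\nabla b$. Taylor expansion to an order $N$ larger than all the exponents $\alpha$ gives
$$c^\varepsilon=\sum_\alpha\sum_{j=1}^N\varepsilon^{\gamma+j-\alpha}\Big(L_j\Phi_\alpha-\frac tJ(L_jb)\,L_1\Phi_\alpha\Big)\frac{w^j}{j!\,J^j}+o(1). \tag{13}$$

*Removing the singular terms.* Let $R$ be the orthogonal projection of $\mathbb R^m$ onto the span of $\Lambda_\gamma$. The function $G$ is invariant under translations by $\ker R$. By uniqueness, so are $Z^\varepsilon$ and $Z$. In (12), the terms containing derivatives of $\psi$ along $\ker R$ therefore integrate to zero, and we may replace $c^\varepsilon$ by $Rc^\varepsilon$. For the same reason, $Z$ is also the entropy solution for the flux $Rg_\gamma$.

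Apply $R$ to the terms of (13), with $y\in\operatorname{supp}\zeta_\varepsilon$.

* If $\alpha-j>\gamma$, both $RL_j\Phi_\alpha$ and $RL_1\Phi_\alpha$ are flat at $y_0$. The term is smaller than any power of $\varepsilon$.
* If $\alpha-j<\gamma$, the term tends to zero.
* If $\alpha-j=\gamma$ and $j\ge2$, then $RL_1\Phi_\alpha(y_0)=0$. The projected parenthesis tends to $RL_j\Phi_\alpha(y_0)$.
* If $\alpha-j=\gamma$ and $j=1$, the parenthesis equals $L_1\Phi_\alpha/J$.

When $\gamma>0$ we also have $J\to1$. In all cases, $Rc^\varepsilon\to R\,\partial_wg_\gamma$ uniformly for $\tau\le T'$, $y\in\operatorname{supp}\zeta_\varepsilon$ and bounded $w$.

*Convergence in the mean.* Push $\zeta_\varepsilon\,d\tau\,dy\,d\theta$ forward by $(\tau,y,\theta)\mapsto(\tau,\theta,Z^\varepsilon)$. Any weak limit is a Young measure over $(\tau,\theta)$. By (12), it satisfies the hypothesis of (U) with flux $Rg_\gamma$ and datum $G$. It is therefore $\delta_Z$, and
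$$\int_0^{T'}\|Z^\varepsilon(\tau)-Z(\tau)\|_\varepsilon\,d\tau\to0 .$$

*Uniformity in time.* Take a sequence $\varepsilon\to0$ and times $\tau_\varepsilon\to\tau_*$. Along a subsequence, $\|Z^\varepsilon(s)-Z(s)\|_\varepsilon\to0$ for a.e. $s$ and for $s=0$. For $\psi=\psi(\theta)\ge0$ and $s\le\tau_\varepsilon$, inequality (12) with $Rc^\varepsilon$ gives
$$\|(Z^\varepsilon(\tau_\varepsilon)-\kappa)\psi\|_\varepsilon\le\|(Z^\varepsilon(s)-\kappa)\psi\|_\varepsilon+C_{\psi,\kappa}(\tau_\varepsilon-s)+o(1).$$
Let $\varepsilon\to0$ and then $s\uparrow\tau_*$, or take $s=0$ if $\tau_*=0$. The upper limit of the left side is then at most $\|(Z(\tau_*)-\kappa)\psi\|_{L^1}$. Summing over a smooth partition of unity $(\psi_i)$ with constants $\kappa_i$, we get
$$\limsup\|Z^\varepsilon(\tau_\varepsilon)-Z(\tau_*)\|_\varepsilon\le2\sum_i\|(Z(\tau_*)-\kappa_i)\psi_i\|_{L^1}.$$
The right side can be made arbitrarily small. Since $Z$ is continuous in time with values in $L^1$, the lemma follows. ∎

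### Step 3. Successive initial layers

**Lemma 7.** *Let $g:\mathbb R\to\mathbb R^m$ be a polynomial with $g(0)=g'(0)=0$, and let $\Gamma=\{k\in\mathbb Z^m:k\cdot g\equiv0\}$. The entropy solution with flux $g$ and datum $G\in C(\mathbb T^m)$ tends to $\Pi_\Gamma G$ in $L^1$ as time tends to infinity. Moreover, $\Pi_\Gamma G$ is a stationary solution.*

*Proof.* The group $\mathbb Z^m/\Gamma$ is torsion-free. After a change of angles in $GL_m(\mathbb Z)$, we may assume $\Gamma=\{0\}\times\mathbb Z^{m-n}$. The last $m-n$ components of $g$ then vanish, so the last $m-n$ angles are parameters. The operator $\Pi_\Gamma$ is the mean over the first $n$ angles. For $k\in\mathbb Z^n\setminus\{0\}$, the polynomial $(k,0)\cdot g$ is nonzero and has no affine part. Apply (D) for each value of the parameters, and integrate. ∎

Let $\gamma_1>\dots>\gamma_l$ be the positive numbers of the form $\alpha-j$ with $j\ge1$ and $\Phi_\alpha\not\equiv0$. Put $\gamma_{l+1}=0$. By definition,
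$$\Lambda_{\gamma_1}=\mathbb Z^m,\qquad\Lambda_{\gamma_{i+1}}=\Lambda_{\gamma_i}\cap\{k:k\cdot g_{\gamma_i}\equiv0\}.$$
Let $G_i=\Pi_{\Lambda_{\gamma_i}}U_0(y_0,\cdot)$. For $i\le l$, let $Z_i$ be the solution with flux $g_{\gamma_i}$ and datum $G_i$. By Lemma 7, $Z_i(\tau)\to G_{i+1}$, and $G_{i+1}$ is stationary for this flux.

Apply Lemma 6 with $\gamma=\gamma_i$ to both $G_i$ and $G_{i+1}$. Then use (11) with $s=\varepsilon^{\gamma_i}\tau$. For every $\tau>0$ we obtain
$$\limsup_{\varepsilon\to0}\sup_{t_0\le t\le T}\|(W^\varepsilon[\chi G_i]-W^\varepsilon[\chi G_{i+1}])(t)\|_\varepsilon\le\|Z_i(\tau)-G_{i+1}\|_{L^1}.$$
Letting $\tau\to\infty$ shows that the left side is zero.

By (11) with $s=0$ and the continuity of $U_0$, also $\|(W^\varepsilon[U_0]-W^\varepsilon[\chi G_1])(t)\|_\varepsilon\to0$ uniformly in $t$. Finally, Lemma 6 with $\gamma=0$ applies to $G_{l+1}$. Adding these estimates gives
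$$\sup_{t_0\le t\le T}\|W^\varepsilon[U_0](t)-W(t,y_0,\cdot)\|_\varepsilon\to0\qquad\text{for every good }y_0. \tag{14}$$

The map $y\mapsto W(\cdot,y,\cdot)\in C([0,T];L^1(\mathbb T^m))$ is bounded and compactly supported. It is continuous on each of the countably many Borel sets where $\Lambda(y)$ is constant. So it is Bochner integrable, and its translates in $y$ converge to it in $L^1$. Integrating (14) in $y_0$, by dominated convergence, we conclude that
$$\sup_{t_0\le t\le T}\|W^\varepsilon[U_0](t)-W(t)\|_{L^1(\mathbb R^d\times\mathbb T^m)}\to0. \tag{15}$$

### Step 4. Return to $\sigma=0$

Take $P=U_0$. By $L^1$ contraction, $\|w_\sigma^\varepsilon(t)-w_0^\varepsilon(t)\|_{L^1}\le\omega(|\sigma|)$, where the modulus of continuity $\omega$ depends only on $U_0$. Averaging over $\sigma$ with the mollifier gives
$$\|w_0^\varepsilon(t)-W_\eta(t,\cdot,\Theta^\varepsilon)\|_{L^1}\le\omega(\eta)+\|\varrho_\eta\|_\infty\|W^\varepsilon[U_0](t)-W(t)\|_{L^1}.$$
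Together with (15), this proves (3).

In case 1, $\int\sup_\theta|W_\eta-W|\,dy\to0$ by dominated convergence, which gives (4).

In case 2, $W=U_0$ on $\{\nabla\phi=0\}$, and the same argument applies there. For all $y$, the variation of $W(t,y,\cdot)$ is bounded by a constant. Choose a continuous $h_\eta$ with $1_{[-\eta,\eta]}\le h_\eta\le1_{[-2\eta,2\eta]}$. Then
$$|W_\eta-W|\le M_\eta:=|\partial_\theta W|*_\theta h_\eta .$$
The function $M_\eta$ is bounded, continuous in $\theta$ and compactly supported in $y$, and $\int M_\eta\,d\theta\le C\eta$. By (E),
$$\limsup_{\varepsilon\to0}\int_{\{\nabla\phi\ne0\}}|W_\eta-W|\big(t,y,\phi(y)/\varepsilon^p\big)\,dy\le C\eta .$$
This gives (4). ∎

## 7. Proof of Theorem 2

### Part (b)

Fix $t\in(0,T]$ and $\delta_\varepsilon=o(\varepsilon^{p-1})$. The spectrum of $W(t,y,\cdot)$ lies in $\Lambda(y)$, since invariance under translations is preserved by (2). Truncate the Fourier series of $W_\eta$ in (3). For small $\varepsilon$, and up to an arbitrarily small $L^1$ error, $v^\varepsilon(t,X_ty)$ is then a fixed finite sum of terms
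$$c_k(y)\,e^{2\pi ik\cdot\Theta^\varepsilon(y)},\qquad c_k\in L^1,\quad c_k(y)=0\text{ unless }k\in\Lambda(y).$$
Translations act continuously on $c_k\circ Y_t$ in $L^1$, and $Y_t$ is Lipschitz. By dominated convergence it suffices to prove, for a.e. $y\in B$ and all $k\in\Lambda(y)$, that
$$\sup_{|y'-y|\le C\delta_\varepsilon}|k\cdot\Theta^\varepsilon(y')-k\cdot\Theta^\varepsilon(y)|\to0. \tag{16}$$

Exponents $\alpha\le p-1$ contribute $O(\delta_\varepsilon\varepsilon^{-\alpha})=o(1)$.

Now let $\alpha>p-1$, and let $y$ be a good point with $\mathcal A_p(y)=\mathbb R^d$. The functions $L_j(k\cdot\Phi_\alpha)$ with $j<p$ are flat at $y$. Hence every iterated bracket of $L_1,\dots,L_{p-1}$ annihilates $k\cdot\Phi_\alpha$ at $y$, and so $\nabla(k\cdot\Phi_\alpha)(y)=0$. By (F), after discarding a null set of $y$, this gradient is flat at $y$. Since $\delta_\varepsilon=o(\varepsilon)$, the contribution of $\alpha$ to (16) is smaller than any power of $\varepsilon$. ∎

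### Part (a)

The set where $\dim\mathcal A_p<d$ may have empty interior, so we need a substitute for the Frobenius theorem.

**Lemma 8.** *Suppose that $\{y\in B:\dim\mathcal A_p(y)<d\}$ has positive measure. Then there are $\phi\in C^\infty(\mathbb R^d)$ and a compact set $S'\subset B$ of positive measure on which $\nabla\phi\ne0$ and $L_1\phi=\dots=L_{p-1}\phi=0$.*

*Proof. Normal form.* There are countably many iterated brackets. So there are $r<d$ and a set $S\subset B$ of positive measure on which $r$ fixed brackets (the $L_j$ themselves allowed) form a basis of $\mathcal A_p$. If $r=0$, take $\phi=y_1$.

Otherwise, shrink $S$, relabel the coordinates, and take smooth linear combinations. This gives a basis of the form
$$D_i=\partial_i+\sum_{l>r}\beta_{il}\,\partial_l\qquad(1\le i\le r).$$
On $S$, each $[D_i,D_{i'}]$ lies in $\mathcal A_p$ and has zero first $r$ components, so it vanishes. By (F), we may shrink $S$ to a compact set of positive measure on which these brackets are flat. Cutting off away from $S$, we may assume $\beta_{il}\in C_c^\infty(\mathbb R^d)$.

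*Approximate first integrals.* For $z\in S$, compose the flows of the $D_i$:
$$\pi_z(y)=e^{(z_r-y_r)D_r}\circ\dots\circ e^{(z_1-y_1)D_1}(y).$$
All derivatives of $\pi_z$ are bounded on $|y-z|\le1$, uniformly in $z$. Its Taylor series at $z$ is that of the formal sum
$$\sum_{\nu\in\mathbb N^r}\prod_{i\le r}\frac{(z_i-y_i)^{\nu_i}}{\nu_i!}\;\big(D_1^{\nu_1}\cdots D_r^{\nu_r}\mathrm{id}\big)(y).$$
The $D_i$ commute on formal power series at $z$, and $D_iy_l=\delta_{il}$ for $l\le r$. Applying $D_i$ therefore makes the sum telescope to zero. So $D_i\pi_z$ is flat at $z$. By Taylor's formula, for all $n,N$ and $\rho\le1$,
$$\|D_i\pi_z\|_{C^n(B(z,\rho))}\le C_{n,N}\,\rho^N\qquad\text{uniformly in }z\in S. \tag{17}$$

*Patching.* Let $\ell_k=2^{-k^2}$ for $k\ge k_0$, with $k_0\ge4$ large. A cube of generation $k$ is a dyadic cube $Q$ of side $\ell_k$ that meets $S$. Choose $z_Q\in Q\cap S$, and let $B_Q=B(z_Q,2\sqrt d\,\ell_k)$. Define $\phi_Q$ on $B_Q$ as follows.

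* In generation $k_0$, $\phi_Q$ is the last coordinate of $\pi_{z_Q}$.
* In later generations, $\phi_Q=\phi_{\hat Q}\circ\pi_{z_Q}$, where $\hat Q$ is the cube of the previous generation containing $Q$.

This is well defined for large $k_0$. Indeed, the broken flow line from $y\in B_Q$ to $\pi_{z_Q}(y)$ stays within $C\ell_k$ of $z_Q$, hence inside $B_{\hat Q}$.

The constants below do not depend on $k_0$. The chain rule gives $\|\phi_Q\|_{C^n(B_Q)}\le C_n^k$ in generation $k$. Since $C^k\ell_k$ is bounded in $k$ for every $C$, the chain rule and (17) give
$$\|D_i\phi_Q\|_{C^n(B_Q)}\le C_{n,N}\,\ell_k^N\qquad\text{for all }n,N. \tag{18}$$
The difference $\phi_Q-\phi_{\hat Q}$ is a sum of integrals of the $D_i\phi_{\hat Q}$ along the broken flow line. Using (18) and $\ell_{k-1}^2\le\ell_k$, we get
$$\|\phi_Q-\phi_{\hat Q}\|_{C^n(B_Q)}\le C_{n,N}\,\ell_k^N\qquad\text{for all }n,N. \tag{19}$$

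Let $Q^-$ be the closed concentric cube of side $(1-2^{-k})\ell_k$. Take $\chi_Q\in C_c^\infty(\operatorname{int}Q)$ equal to $1$ near $Q^-$, with $\|\chi_Q\|_{C^n}\le C_n\ell_k^{-2n}$. By (19), the series
$$\phi=\sum_{Q\text{ of generation }k_0}\chi_Q\phi_Q+\sum_{Q\text{ of later generations}}\chi_Q(\phi_Q-\phi_{\hat Q})$$
converges in every $C^n$.

Let $S'$ consist of the points of $S$ that lie in some $Q^-$ in every generation. It is compact, and $|S'|\ge|S|-C2^{-k_0}>0$. At a point $y\in S'$ with cubes $Q_k\ni y$, the series telescopes to give $\nabla\phi(y)=\lim_k\nabla\phi_{Q_k}(y)$. By (18), $D_i\phi(y)=0$ for all $i$. Hence $L_j\phi(y)=0$ for $j<p$.

Finally, $\pi_z$ fixes the line $z+\mathbb Re_d$ pointwise. So $\partial_d\phi_Q(z_Q)=1$ in generation $k_0$. By (19), $\partial_d\phi=1+O(\ell_{k_0})\ne0$ on $S'$. ∎

Take $\phi$ and $S'$ from Lemma 8. Let $U_0=\beta\chi(y)\sin2\pi\theta$, where $\chi\in C_c^\infty(B)$ equals $1$ on $S'$. For $y\in S'$ we have $\Lambda(y)=\mathbb Z$ and $|W|\le\beta$. By (2), the first Fourier coefficient $\widehat W_1$ of $W$ satisfies
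$$|\widehat W_1(0,y)|=\beta/2,\qquad|\partial_t\widehat W_1(t,y)|\le C\beta^{p+1}.$$
For small $\beta$, it therefore does not vanish on $[0,T]\times S'$.

Fix $t\in(0,T]$ and let $\varphi=\phi\circ Y_t$. By (3) and (E), on the open set $O=X_tB\cap\{\nabla\varphi\ne0\}$,
$$f^\varepsilon:=v^\varepsilon(t)\,e^{-2\pi i\varphi/\varepsilon^p}\ \rightharpoonup\ f:=(\widehat W_1/J)(t,Y_t\,\cdot).$$
Suppose that $\operatorname{Osc}^\varepsilon(t,\varepsilon^p)\to0$ along some sequence. For each $|h|\le1$, the translates $f^\varepsilon(\cdot+\varepsilon^ph)$ then converge weakly on $O$ both to $f$ and to $f\,e^{-2\pi ih\cdot\nabla\varphi}$. Letting $h$ run over a countable dense set gives $f=0$ a.e. on $O$. This is impossible, because $f\ne0$ on $X_tS'\subset O$. Hence the perturbation is $p$-persistent. ∎
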